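\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{obs}{Observation}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\def\O{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathrm{R}}

\title{Optimal Deterministic Quantiles for All Sliding Windows\\ via Marked Compactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent A sliding-window quantile sketch estimates ranks among the $w$ most recent items of a stream with error $\pm\eps w$. The best deterministic comparison-based sketches date from 2004. For a window whose length varies up to $N$, the sketch of Arasu and Manku~\cite{AM} takes $\O(\eps^{-1}\log\eps^{-1}\log^2N)$ words, although a stream in which nothing expires needs only $\Theta(\eps^{-1}\log\eps N)$.

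We close this gap. Our deterministic comparison-based sketch answers queries for \emph{all} window lengths $w\le N$ at once in $\O(\eps^{-1}(\log N+\log^2\eps^{-1}))$ words. For $N\ge\eps^{-2}$, we prove a matching lower bound, which holds even for data structures that are built offline and are not comparison-based. We also obtain tight bounds for a window of fixed length. The main tool is a new form of the \emph{markers} that Domes and Vesel\'y~\cite{DV} introduced for relative-error quantiles. With it, the errors in a hierarchy of compactions no longer add up over the levels.

\section{Introduction}\label{sec:intro}

Quantile sketches describe the distribution of a long stream in little memory. Given a value $y$, a sketch estimates its rank, the number of items that are at most $y$. Given a rank, it returns an item of roughly that rank. For error $\pm\eps N$ on a whole stream of $N$ items, the deterministic comparison-based complexity is known. The sketch of Greenwald and Khanna~\cite{GK} stores $\O(\eps^{-1}\log\eps N)$ items, and Cormode and Vesel\'y~\cite{CV} showed that this many are needed.

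In monitoring, however, one usually asks about recent data, such as the median latency over the last hour. This leads to the \emph{sliding-window} model~\cite{DGIM}, where a query concerns only the last $w$ items and the error must be at most $\eps w$. In the simplest version, $w$ always equals a number $N$ fixed in advance. A window defined by time contains a \emph{variable} number of items. In the strongest version, which we call the \emph{all-windows} problem, each query chooses its own $w\le N$.

Lin et al.~\cite{LLXY} and Arasu and Manku~\cite{AM} gave sketches for these problems in 2004. To our knowledge, their deterministic comparison-based bounds have not been improved, and the space complexity has remained open. For windows of varying length, both bounds grow as $\log^2N$. There are $\log N$ scales of window length, and by~\cite{CV} a sketch for any one scale already costs a logarithmic factor. A better algorithm therefore has to share its memory between the scales. The standard way to do so is to build the summaries of long blocks from those of short ones, but the errors then accumulate, and compensating for them brings the logarithm back.

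We show that the scales can share memory with only a constant loss. Our all-windows sketch stores $\O(\eps^{-1}\log\eps N)$ items, asymptotically as many as the Greenwald--Khanna sketch stores for a single window that never moves. It also keeps some tables of small integers, and we prove that the space they take is unavoidable. Table~\ref{tab} lists the resulting bounds.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
 & fixed window & variable window or all windows\\
\midrule
Lin et al.~\cite{LLXY} & $\O(\eps^{-1}\log(\eps^2N)+\eps^{-2})$ & $\O(\eps^{-2}\log^2N)$\\
Arasu and Manku~\cite{AM} & $\O(\eps^{-1}\log\eps^{-1}\log N)$ & $\O(\eps^{-1}\log\eps^{-1}\log^2N)$\\
\midrule
This paper, comparison-based & $\Theta(\eps^{-1}\log N)$ & $\Theta(\eps^{-1}(\log N+\log^2\eps^{-1}))$\\
This paper, integer items & $\Theta\bigl(\eps^{-1}(1+\frac{\log^2\eps^{-1}}{\log N})\bigr)$ & $\Theta(\eps^{-1}(\log N+\log^2\eps^{-1}))$\\
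\bottomrule
\end{tabular}
\caption{Deterministic space in words of $\Theta(\log N)$ bits. We assume that $\eps<1/32$, that $N\ge\eps^{-2}$, and that the stream length and the universe size lie between $N$ and $N^{\O(1)}$. In the last column, the bound of~\cite{AM} is for a variable window and the others are for all windows. The comparison-based lower bound for a fixed window follows from~\cite{CV}.}
\label{tab}
\end{table}

\subsubsection*{Organization of the paper}
Section~\ref{sec:overview} outlines the ideas and Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:alg} presents the sketch together with the charging argument at its core, and Section~\ref{sec:analysis} derives the space and error bounds. The lower bound is in Section~\ref{sec:lower}. Section~\ref{sec:special} treats fixed windows, time-based windows and time decay, and Section~\ref{sec:concl} lists what remains open.

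\subsection{Technical overview}\label{sec:overview}

We start from the merge-and-reduce scheme~\cite{MP,MRL}. The stream is cut into dyadic blocks. The summary of a block $B$ is obtained by merging the summaries of its halves and \emph{compacting} the result to $\O(K)$ items, which adds an error of $|B|/K$. A few summaries per level cover any window, except for a part of one block at its old end. A given query may lose a $1/K$ fraction on each of the $\log N$ levels, so this scheme needs $K\approx\eps^{-1}\log N$. Our aim is $K\approx\eps^{-1}$.

The idea that we take from Domes and Vesel\'y~\cite{DV} is a way of paying for compactions. In their adaptive compactor, each compaction leaves a \emph{marker}. The marker reserves items that count towards the rank of every query that the compaction can harm. It is tied to the data through a \emph{ghost item}, so it keeps its meaning when summaries are merged. The extent of a compaction is then chosen according to where a marker can be placed.

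In our problem, the items that count towards the error budget are the \emph{later} ones, since a window that meets $B$ contains everything after $B$. We therefore let the compaction of $B$ mark a later block $T(B)$ of the same length. On one level, the marked blocks are disjoint, like the marked sets in~\cite{DV}. Across levels they are nested, so an item could still be charged $\log N$ times.

The new step is to make a marker \emph{cancel the errors inside the block that it marks}. We postpone the compaction of $B$ while $T(B)$ arrives, and we count exactly how many items of $T(B)$ fall between consecutive items stored for $B$. We then compact $B$ only in those ranges of values that received at most $|B|/K$ of the new items. This restriction forces us to keep just $\O(K)$ additional items. The counts form the marker. If the compaction harms a query $y$, then the marker determines the rank of $y$ in $T(B)$ up to $|B|/K$, whatever happened on the lower levels inside $T(B)$. Hence only the maximal marked blocks have to be charged, and they are disjoint. Every block ends up with error at most $7|B|/K$ (Lemma~\ref{lem:charge}).

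It remains to handle the block in which the window starts. We cannot afford to keep items for all of its sub-blocks. For each sub-block we instead keep a function that converts a rank in the sub-block into ranks in its halves. This function is Lipschitz, so it takes $\O(1)$ bits per sample, and we sample it more sparsely as it ages. The result is a lossy wavelet tree~\cite{Cha,GGV}. Finally, a small set of \emph{witnesses} ensures that a quantile query returns an item that really belongs to the window.

\subsection{Related work}\label{sec:related}

For a whole stream, merge-and-reduce gives $\O(\eps^{-1}\log^2\eps N)$ words~\cite{MP,MRL}. The optimal sketch of Greenwald and Khanna~\cite{GK} was simplified in~\cite{AJPS,GSWY24}. Our representation of a summary by lower and upper rank bounds comes from~\cite{GK,GK04}. These sketches also profit from the fact that later items are compared exactly with the stored ones, but they spend the resulting slack on one fixed starting point. With randomization, $\O(\eps^{-1})$ words suffice for one query~\cite{KLL}.

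For integer items, Gupta, Singhal and Wu~\cite{GSW} achieve $\O(\eps^{-1})$ words deterministically. On such inputs, a separate copy of their sketch on each level could replace our markers, and we use it in this way in Section~\ref{sec:fixed}. In the comparison model, the lower bound of~\cite{CV} rules out any such level-by-level solution.

For sliding windows, Arasu and Manku~\cite{AM} already use dyadic blocks with an accuracy that depends on the level, and they also give randomized sketches. Cormode, Korn and Tirthapura~\cite{CKT} allow items to arrive out of order, at the price of further logarithmic factors and a bounded universe. We assume in-order arrival.

Adaptive compactors~\cite{DV} refine the relative compactors of~\cite{CKLTV}; see~\cite{GSWY25,DV26} for nearly optimal relative-error sketches. In that line of work, the error is proportional to the rank of the query, and no item expires.

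Viewing an item as the point (position, value) turns a window query into a planar range count. For static point sets, Wei and Yi~\cite{WY} showed that additive approximate range counting takes $\Theta(\eps^{-1}(\log^2\eps^{-1}+\log N))$ bits. The term $\log^2\eps^{-1}$ in our bounds has the same origin. Our tables attain it in a stream. Lemma~\ref{lem:perm} is essentially their lower bound, and we include a proof in the form that we need.

\section{Preliminaries}\label{sec:prelim}

We use the following model and notation.
\begin{itemize}
\item Items $x_1,x_2,\dots$ arrive from a totally ordered universe, to which we add a least element $-\infty$. The current number of arrivals is $t$. We break ties by position, with older items counted as smaller, so we may treat all items as distinct.
\item At any moment, the oldest item that has not yet expired may be declared \emph{expired}. The remaining items are \emph{live}, and $N$ is their current number. For $1\le w\le N$, the \emph{window} $X_w$ consists of the last $w$ items.
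\item For a set $S$ of items, $\R(y,S)=|\{x\in S:x\le y\}|$ and $\R^-(y,S)=|\{x\in S:x<y\}|$.
\item A \emph{rank query} $(w,y)$ asks for $\R(y,X_w)\pm\eps w$. A \emph{quantile query} $(w,r)$, where $r\in\{1,\dots,w\}$, asks for an item $z\in X_w$ with $|\R(z,X_w)-r|\le\eps w$.
\item A \emph{word} holds one item or one integer with $\O(\log t)$ bits. Logarithms are binary.
\end{itemize}

\section{Description of the Algorithm}\label{sec:alg}

The sketch has two parameters, the accuracy $0<\eps\le1/2$ and the length $W\ge1$ of the shortest window that will be queried. The all-windows problem is the case $W=1$. Let $K$ be the least power of two with $K\ge256/\eps$, and let $\overline W$ be the greatest power of two with $\overline W\le W$.

\subsubsection*{Blocks and their life cycle}
For $h\ge0$ and $k\ge1$, the \emph{block} $B_{h,k}$ on \emph{level} $h$ consists of the items at positions $(k-1)2^h+1,\dots,k2^h$. A block $B$ on a positive level is the \emph{parent} of its older half $B'$ and its newer half $B''$. It is \emph{small} if $|B|\le K$ and \emph{large} otherwise; blocks on level $0$ are small as well. The \emph{target} of $B=B_{h,k}$ is
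\[
T(B)=B_{h,k+2}.
\]
A large block is \emph{opened} just before its target starts to arrive. Every block is \emph{sealed} when its target is complete, and it is no longer open from then on. Both steps are skipped if the block contains an expired item. Algorithm~\ref{alg:update} gives the exact order. A \emph{root} is a sealed block that contains a live item and whose parent is not sealed.

\begin{algorithm}[ht]
\caption{Processing the item $x_t$}\label{alg:update}
\begin{algorithmic}[1]
\ForAll{open blocks $B$}
  \State count $x_t$ in the tallies of $B$ \Comment{see Section~\ref{sec:compaction}}
\EndFor
\ForAll{$h$ such that $2^h$ divides $t$, in increasing order}
  \State $k\gets t/2^h$
  \If{$k\ge3$ and $B_{h,k-2}$ has no expired item} seal $B_{h,k-2}$ \EndIf
  \If{$k\ge2$ and $B_{h,k-1}$ is large and has no expired item} open $B_{h,k-1}$ \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

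The sketch stores $t$, $N$, the last two items, and data for each root and each open block. A small root keeps all of its items with their positions. A large root keeps a \emph{bracket}, \emph{split tables} and \emph{witnesses}, all defined below. Sealing a large block also creates a \emph{marker} for its target, which is kept until the target is opened. The data of a root are discarded when it stops being a root. The data of an unsealed block, including a marker waiting for it, are discarded as soon as one of its items expires.

The schedule has the following invariants.
\begin{enumerate}[label=(I\arabic*)]
\item\label{i:halves} \textbf{When a block on a positive level is opened or sealed, its halves are roots.} The newer half of $B_{h,k}$ is due to be sealed at time $(2k+2)2^{h-1}=(k+1)2^h$, and lower levels are processed first. Neither half was skipped, since the block has no expired item. In particular, all sub-blocks of a sealed block are sealed.

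\item\label{i:cover} \textbf{\boldmath Each live item except the last two lies in exactly one root, and each root $B$ is followed by at least $2|B|$ live items.} The block $\{x_i\}$ is sealed at time $i+2$, and the root of $x_i$ is the longest sealed block containing it. The second claim follows from the position of $T(B)$.

\item\label{i:few} \textbf{\boldmath Each level has at most five roots, one open block and two markers, and it has none of these if $2^h>N$.} Let $k=\lfloor t/2^h\rfloor$ and let $B_{h,j}$ be a root, so $j\le k-2$. Its parent is due to be sealed by time $(j+5)2^h$. Thus either $j\ge k-4$, or the parent was skipped. A skipped parent of a root contains both an expired and a live item, and each level has at most one such block. This gives $3+2$ roots. The other two counts are immediate from Algorithm~\ref{alg:update}. Finally, a block that is open or has a marker is complete and entirely live, and roots are shorter than $N$ by~\ref{i:cover}.
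\end{enumerate}

\subsection{Marked compactions}\label{sec:compaction}

\begin{defn}[Bracket]
Stored items $z_1<\dots<z_m$ divide the universe into \emph{cells} $[-\infty,z_1),[z_1,z_2),\dots,[z_m,\infty)$. A \emph{bracket} for a block $B$ is a pair $(\ell,u)$ of nondecreasing integer functions, constant on these cells, such that for all $y$,
\[
0\le\ell(y)\le\R^-(y,B)\le\R(y,B)\le u(y)\le|B|.
\]
Its \emph{width} at $y$ is $u(y)-\ell(y)$. The items $z_i$ need not belong to $B$.
\end{defn}

The width on a cell bounds the number of items of $B$ in that cell. Indeed, if $a$ and $b$ are the least and the greatest of them, their number is $\R(b,B)-\R^-(a,B)$.

We combine brackets in two ways, each time taking the union of their stored items. The \emph{sum} of brackets for $B'$ and $B''$ is a bracket for $B$, and the widths add. The \emph{intersection} of two brackets for the same block takes the larger $\ell$ and the smaller $u$ at every point. It is again a bracket, and it is nowhere wider than either of the two.

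Each sealed block $B$ gets a bracket $(\ell_B,u_B)$, whose width we denote by $\Delta_B$. If $B$ is small, with items $z_1<\dots<z_{|B|}$, the bracket equals $(0,0)$ below $z_1$ and $(i-1,i)$ on the cell that starts at $z_i$. In this case $\Delta_B\le1$ and $u_B(y)=\R(y,B)$. A large block is treated as follows.

\subsubsection*{Opening}
We add the brackets of $B'$ and $B''$. If there is a marker for $B$, we intersect the sum with it; a marker is itself a bracket. The result is the \emph{raw bracket} of $B$. Let its cells be $J_0,\dots,J_m$, with values $(\ell_i,u_i)$ on $J_i$. While $B$ is open, the \emph{tally} $c_i$ counts the arriving items that fall into $J_i$. At the time of sealing, $c_i=|T(B)\cap J_i|$.

\subsubsection*{Compaction}
When $B$ is sealed, we group the cells greedily from left to right. A group starts with the first unused cell $J_a$, and it is extended to $J_a,\dots,J_b$ for as long as
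\begin{equation}\label{eq:rule}
(\ell_b-\ell_a)+(u_b-u_a)+\sum_{i=a}^{b}c_i\le\frac{|B|}{K}.
\end{equation}
A group with a single cell need not satisfy~\eqref{eq:rule}. Each group $J_a,\dots,J_b$ becomes one cell of $(\ell_B,u_B)$, with values $(\ell_a,u_b)$. By monotonicity, this is a bracket for $B$.

\subsubsection*{Marking}
The marker for $T(B)$ has the same cells as $(\ell_B,u_B)$. On the group $J_a,\dots,J_b$, its values are
\[
\Bigl(\sum_{i<a}c_i,\ \sum_{i\le b}c_i\Bigr).
\]
Since the tallies are exact, the marker is a bracket for $T(B)$. Its stored items arrived before $T(B)$, and they play the role of the ghost items of~\cite{DV}.

We say that a sealed large block is \emph{lossy for $y$} if the cell of its raw bracket that contains $y$ was put into a group of at least two cells.

\begin{obs}[Effect of one compaction]\label{obs:one}
Let $B$ be a sealed large block.
\begin{enumerate}[label=(\alph*)]
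\item Its bracket and the marker for $T(B)$ have at most $4K$ cells.
\item If $B$ is not lossy for $y$, then $\Delta_B(y)$ equals the raw width at $y$.
\item If $B$ is lossy for $y$, then $\Delta_B(y)$ exceeds the raw width by at most $|B|/K$, and the marker for $T(B)$ has width at most $|B|/K$ at $y$.
\end{enumerate}
\end{obs}

\begin{proof}
Every group except the last violates~\eqref{eq:rule} when extended by one cell. Add up the left-hand sides for these extended groups. The differences of $\ell$ and of $u$ telescope to at most $|B|$ each, and each tally appears at most twice. The total is at most $4|B|$, so there are fewer than $4K$ such groups. This proves~(a), and (b) is clear. For $y\in J_i$, the width grows by $(u_b-u_i)+(\ell_i-\ell_a)$, and the marker has width $c_a+\dots+c_b$. Thus~\eqref{eq:rule} gives~(c).
\end{proof}

Everything else rests on the next lemma, whose bound does not depend on the number of levels below $B$.

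\begin{lemma}[Errors do not accumulate]\label{lem:charge}
For every sealed block $B$ with $|B|\ge K$ and every $y$, we have $\Delta_B(y)\le7|B|/K$.
\end{lemma}

\begin{proof}
Fix $y$. Call a block $Q\subseteq B$ \emph{marked} if $Q=T(P)$ for some $P\subseteq B$ that is lossy for $y$. By~\ref{i:halves}, both $P$ and $Q$ were sealed. The marker for $Q$ was created before $Q$ was opened, and it was not discarded, since no item of $Q$ had expired. By Observation~\ref{obs:one}(c), the raw width of a marked block $Q$ at $y$ is therefore at most $|Q|/K$.

Consider the sub-blocks of $B$ that are marked or have length $K$, and let $\mathcal Q$ consist of the inclusion-maximal ones. These partition $B$. Let $\mathcal T$ be the set of sub-blocks of $B$, including $B$, that contain a member of $\mathcal Q$. It is a binary tree with leaves $\mathcal Q$. Let $\mathcal L\subseteq\mathcal T$ be the set of its blocks that are lossy for $y$.

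At an inner node of $\mathcal T$, the raw width is at most the sum of the widths of the halves. A leaf $Q$ is either marked, or it has $\Delta_Q\le1=|Q|/K$. Applying Observation~\ref{obs:one} from the leaves upwards gives
\begin{equation}\label{eq:unroll}
K\cdot\Delta_B(y)\le\sum_{Q\in\mathcal Q}|Q|+\sum_{P\in\mathcal L}|P|=|B|+\sum_{P\in\mathcal L}|P|.
\end{equation}

We split the last sum into two parts. If $T(P)\not\subseteq B$, then $P$ is one of the last two blocks of its level inside $B$. Such blocks have total length at most $|B|+2(|B|/2+|B|/4+\cdots)\le3|B|$.

Otherwise $T(P)$ is marked, so $T(P)\subseteq Q$ for some $Q\in\mathcal Q$, and we charge $P$ to $Q$. We claim that $P\not\subseteq Q$. If $P\subseteq Q$, then $P=Q$, because $P\in\mathcal T$ and $Q$ is a leaf. This is impossible, as $T(P)$ is disjoint from $P$. It follows that $T(P)$ is one of the first two blocks of its level inside $Q$. The map $T$ is injective and preserves lengths, so the blocks charged to $Q$ have total length at most $3|Q|$. Summing over $\mathcal Q$ gives another $3|B|$, and the right-hand side of~\eqref{eq:unroll} is at most $7|B|$.
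\end{proof}

Since $u_B$ is exact for small blocks, every sealed block satisfies
\begin{equation}\label{eq:u}
|u_B(y)-\R(y,B)|\le7|B|/K\qquad\text{for all }y.
\end{equation}

\subsection{Split tables and witnesses}\label{sec:tables}

For a block $P$ on a positive level and $r\in\{0,\dots,|P|\}$, let $\sigma_P(r)$ be the number of items of $P''$ among the $r$ smallest items of $P$. The function $\sigma_P$ is nondecreasing and $1$-Lipschitz.

\begin{obs}\label{obs:sigma}
We have $\sigma_P(r)=\max_y\min\{\R(y,P''),\,r-\R(y,P')\}$.
\end{obs}

\begin{proof}
If $\R(y,P)\le r$, then $\R(y,P'')\le\sigma_P(r)$. Otherwise $\R(y,P')\ge r-\sigma_P(r)$. So the minimum never exceeds $\sigma_P(r)$. Equality holds when $y$ is the greatest item of $P''$ among the $r$ smallest items of $P$, or $y=-\infty$ if there is none.
\end{proof}

For a small block $P$, put $\tilde\sigma_P=\sigma_P$. For a large one, define $\tilde\sigma_P$ by the formula of Observation~\ref{obs:sigma}, with $u_{P'}$ and $u_{P''}$ in place of the true ranks. By~\eqref{eq:u}, we have $|\tilde\sigma_P-\sigma_P|\le4|P|/K$.

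\subsubsection*{Split tables}
The \emph{scale} of a large root $B$ is $\beta=\max\{|B|,\overline W\}$. The root keeps a table for every block $P\subseteq B$ with $|P|>\beta/K$. The \emph{depth} of such a block is $d=\log(\beta/|P|)$, so $0\le d<\log K$. Let $\lambda$ be the least power of two with $\lambda\ge\log K$, and set
\[
\theta_d=\max\{2^{-\lfloor d/2\rfloor},1/\lambda\},\qquad q=\max\{1,\theta_d\beta/K\}.
\]
The \emph{resolution} $q$ is a power of two with $q\le|P|$. The table of $P$ consists of the integers
\[
a_i=\lfloor\tilde\sigma_P(iq)/q\rfloor,\qquad i=0,\dots,|P|/q,
\]
stored as $a_0$ followed by the consecutive differences. It provides the estimate $\hat\sigma_P(r)=q\cdot a_{\lfloor r/q\rfloor}$. Since $\theta_d\beta\ge|P|$ and $\sum_d2^{-\lfloor d/2\rfloor}\le4$, we have
\begin{equation}\label{eq:theta}
|\tilde\sigma_P-\sigma_P|\le4\theta_d\beta/K\qquad\text{and}\qquad\sum_{d<\log K}\theta_d\le5.
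\end{equation}

The tables are built when $B$ is sealed. The table of $B$ itself is computed from the brackets of its halves. If the halves are small, all other tables are computed from their items. Otherwise, these tables are inherited from the halves. The scale does not decrease, so every block that needs a table already has one. Its resolution does not decrease either, because $\theta_d\beta=2^d\theta_d|P|$ and $2^d\theta_d$ is nondecreasing in $d$. To double a resolution, we replace the table by the numbers $\lfloor a_{2i}/2\rfloor$. This is exactly the table of $\tilde\sigma_P$ at resolution $2q$, so repeated coarsening introduces no further error.

\subsubsection*{Witnesses}
Every sealed block $B$ has a set $Z_B\subseteq B$ of witnesses, which are stored with their positions. For a small block, $Z_B=B$. When a large block is sealed, we go through the cells of $(\ell_B,u_B)$. From the elements of $Z_{B'}\cup Z_{B''}$ in each cell, we keep the least, the greatest and the newest. Thus $|Z_B|\le12K$.

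\subsubsection*{Answering queries}
By~\ref{i:cover}, a window $X_w$ consists of at most two last items, some whole roots, and a proper suffix of at most one further root, which we call the \emph{cut root}.

For a rank query $(w,y)$, we count the last items exactly and add $u_B(y)$ for each whole root $B$. If the cut root is small, its contribution is computed exactly. If it is large, we use Algorithm~\ref{alg:cut}.

\begin{algorithm}[ht]
\caption{Estimating $\R(y,B\cap X_w)$ for a large cut root $B$ of scale $\beta$}\label{alg:cut}
\begin{algorithmic}[1]
\State $P\gets B$;\quad $r\gets u_B(y)$;\quad $A\gets0$
\While{$|P|>\beta/K$}
  \State $f\gets$ the point of $\bigl[\max\{0,r-|P|/2\},\min\{r,|P|/2\}\bigr]$ nearest to $\hat\sigma_P(r)$
  \If{the oldest item of $X_w$ lies in $P''$}
     \State $P\gets P''$;\quad $r\gets f$
  \Else
     \State $P\gets P'$;\quad $r\gets r-f$;\quad $A\gets A+f$
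  \EndIf
\EndWhile
\State \Return $A$
\end{algorithmic}
\end{algorithm}

For a quantile query $(w,r)$, the \emph{candidates} are the items of $X_w$ that are witnesses of a root or are among the last two. We return a candidate whose estimated rank is nearest to $r$.

\begin{rem}[Update time]
An arrival costs one binary search in each open block, which is $\O(\log K\cdot\log(2+N/K))$ time. Sealing a small block $B$ takes $\O(|B|)$ time, and opening and sealing a large one takes $\O(K\log^2K)$ time. Summed over the levels, this adds $\O(\log^2K)$ amortized time per item.
\end{rem}

\section{Analysis}\label{sec:analysis}

The main theorem follows from the space bound in Lemma~\ref{lem:space} and the error bounds in Lemmas~\ref{lem:rank} and~\ref{lem:quantile}, since $K\ge256/\eps$.

\begin{thm}\label{thm:main}
For every $0<\eps\le1/2$ and $W\ge1$, there is a deterministic comparison-based sketch with the following property. At any time, if $N$ items are live, it answers all rank and quantile queries for all window lengths $W\le w\le N$ with error at most $\eps w$. It occupies
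\[
\O\bigl(\eps^{-1}\log(2+\eps N)\bigr)\text{ words}\quad\text{and}\quad
\O\Bigl(\eps^{-1}\log^2\eps^{-1}\cdot\log\Bigl(2+\frac{N}{\max\{W,\eps^{-1}\}}\Bigr)\Bigr)\text{ further bits.}
\]
No bound on $N$ or on the stream length is needed in advance.
\end{thm}

\begin{rem}
A word holds at least $\log N$ bits. For $W=1$, the further bits thus fit into $\O(\eps^{-1}\log^2\eps^{-1})$ words, which gives the upper bounds in the last column of Table~\ref{tab}.
\end{rem}

\subsection{The space bound}

\begin{obs}[Size and accuracy of a table]\label{obs:table}
The table of a block $P$ of depth $d$ and resolution $q$ takes $\O(|P|/q)$ bits, and $|\hat\sigma_P(r)-\sigma_P(r)|\le6\theta_d\beta/K$ for all $r$.
\end{obs}

\begin{proof}
By~\eqref{eq:theta}, the function $\tilde\sigma_P$ is within $4q$ of the $1$-Lipschitz function $\sigma_P$, and $\sigma_P(0)=0$. Hence $|a_0|\le4$ and $|a_{i+1}-a_i|\le10$, so each entry takes $\O(1)$ bits. Rounding the argument down to a multiple of $q$ changes $\sigma_P$ by at most $q-1$, and rounding the value loses at most $q-1$ more. As $q-1\le\theta_d\beta/K$, the second claim follows from~\eqref{eq:theta}.
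\end{proof}

\begin{lemma}[Space]\label{lem:space}
The sketch satisfies the space bounds of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
By~\ref{i:few}, the small roots take $\O(K)$ words in total. By Observation~\ref{obs:one}(a), a raw bracket has at most $12K$ cells. So the brackets, tallies, markers and witnesses take $\O(K)$ words on each level with $K<2^h\le N$, and higher levels are empty.

Consider a large root $B$ of scale $\beta$. All of its resolutions are at least $\beta/(K\lambda)$. By Observation~\ref{obs:table}, its tables of any one depth take $\O(K\lambda|B|/\beta)$ bits. Their lengths are known, so they can be concatenated without pointers. Over all depths, this is $\O(K\log^2K)\cdot|B|/\beta$ bits.

By~\ref{i:few}, the ratios $|B|/\beta$ of the roots shorter than $\overline W$ sum to at most $5$. The other large roots have ratio $1$, and their lengths lie between $\max\{\overline W,K\}$ and $N$, with at most five on each level. This gives the bound on bits. Opening or sealing a block needs only a constant factor more working space.
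\end{proof}

\subsection{The error bound}

Fix a window $X=X_w$ with $W\le w\le N$. By~\ref{i:cover}, the cut root is shorter than $w$. If it is large, its scale therefore satisfies $\beta\le w$.

\begin{lemma}[Rank queries]\label{lem:rank}
The answer to a rank query $(w,y)$ has error at most $45w/K$.
\end{lemma}

\begin{proof}
The whole roots are disjoint subsets of $X$, so by~\eqref{eq:u} they contribute an error of at most $7w/K$. It remains to consider a large cut root $B$.

For a block $P$, let $g_P(r)$ be the number of items of $X$ among the $r$ smallest items of $P$. This function is nondecreasing and $1$-Lipschitz. We follow the quantity $A+g_P(r)$ through Algorithm~\ref{alg:cut}. By~\eqref{eq:u}, it starts within $7\beta/K$ of the correct answer $g_B(\R(y,B))$.

The current block $P$ always contains the oldest item of $X$. If this item is in $P''$, then $P'$ is disjoint from $X$, and we put $G(f)=g_{P''}(f)$. Otherwise $P''\subseteq X$, and we put $G(f)=f+g_{P'}(r-f)$. In both cases $G$ is $1$-Lipschitz and $g_P(r)=G(\sigma_P(r))$. The iteration replaces $A+G(\sigma_P(r))$ by $A+G(f)$.

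The interval from which $f$ is chosen contains $\sigma_P(r)$. So by Observation~\ref{obs:table}, an iteration at depth $d$ changes our quantity by at most $6\theta_d\beta/K$. Each depth occurs at most once, and by~\eqref{eq:theta} the changes sum to at most $30\beta/K$. At the end we omit $g_P(r)\le|P|\le\beta/K$. The cut root thus contributes an error of at most $38\beta/K\le38w/K$.
\end{proof}

For quantile queries, we need the witnesses to be dense in every suffix of a block.

\begin{lemma}[Witnesses are dense]\label{lem:witness}
Let $B$ be a sealed block and $I$ an interval of the universe.
\begin{enumerate}[label=(\alph*)]
\item If $I\cap Z_B=\emptyset$, then $|I\cap B|\le7|B|/K$.
\item If $S$ is a suffix of $B$ and $I\cap S\cap Z_B=\emptyset$, then $|I\cap S|\le35|B|/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the level. Both claims are trivial for small blocks. Let $B$ be large and put $Y=Z_{B'}\cup Z_{B''}$. By Lemma~\ref{lem:charge}, each cell of $(\ell_B,u_B)$ contains at most $7|B|/K$ items of $B$.

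For (a), suppose first that $I$ contains some $z\in Y$. The least and the greatest element of $Y$ in the cell of $z$ are witnesses, so they lie outside $I$, on opposite sides of $z$. Then $I$ is contained in this cell and the claim holds. If $I\cap Y=\emptyset$, we add the bounds for the two halves.

For (b), let $I_0$ be the union of the cells contained in $I$. The set $I\setminus I_0$ meets at most two cells, so it contains at most $14|B|/K$ items of $B$. The interval $I_0$ contains no element of $Y\cap S$, since otherwise the newest element of $Y$ in the same cell would lie in $I\cap S\cap Z_B$. Now $S$ is either a suffix of $B''$, or a suffix of $B'$ followed by all of $B''$. By induction, $|I_0\cap S|\le(35+7)|B|/(2K)=21|B|/K$, and the claim follows.
\end{proof}

\begin{lemma}[Quantile queries]\label{lem:quantile}
The answer to a quantile query $(w,r)$ belongs to $X$, and its rank in $X$ is within $132w/K$ of $r$.
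\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:witness}(a) to the whole roots and Lemma~\ref{lem:witness}(b) to the cut root. This shows that an interval without candidates contains at most $42w/K$ items of $X$. There is at least one candidate, namely $x_t$, so some candidate has rank within $42w/K$ of $r$. Choosing by estimated ranks adds at most twice the error of Lemma~\ref{lem:rank}.
\end{proof}

\section{A matching lower bound}\label{sec:lower}

In this section, the universe is $\{0,\dots,U-1\}$, the stream has length $N$, and nothing expires. The data structure may be computed from the whole stream in any way.

\begin{thm}\label{thm:lower}
Let $0<\eps\le1/16$ and $N,U\ge\eps^{-2}$. Suppose that for every stream, with probability at least $2/3$, a data structure answers all rank queries $(w,y)$ with error at most $\eps w$. Then its worst-case size is
\[
\Omega\bigl(\eps^{-1}\log N\cdot(\log U+\log^2\eps^{-1})\bigr)\text{ bits.}
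\]
The bound $\Omega(\eps^{-1}\log N\log U)$ holds even if each query is only required to succeed with probability $2/3$ on its own.
\end{thm}

Both terms come from streams of the same shape. The stream ends with \emph{segments} $L-1,\dots,1,0$, in this order, and is padded with zeros at the front. Segment $j$ is obtained from a sequence of $n$ values by repeating each value $2^j$ times, and $L=\lfloor\log(N/n)\rfloor$. A window that starts in segment $j$ has length less than $n2^{j+1}$.

For the second term, we need many permutations whose dominance counts are far apart. Following Wei and Yi~\cite{WY}, we use point sets that are evenly spread over dyadic rectangles. We separate them by the Riesz product method of Hal\'asz~\cite{Hal}. For a permutation $\pi$ of $\{0,\dots,n-1\}$, let $D_\pi(s,y)=|\{i\le s:\pi(i)\le y\}|$.

\begin{lemma}[Well-separated permutations]\label{lem:perm}
Let $b=128$, $k\ge1$ and $n=b^k$. There is a family of $2^{\Omega(nk)}$ permutations in which any two distinct members $\pi,\pi'$ satisfy $\max_{s,y}|D_\pi(s,y)-D_{\pi'}(s,y)|\ge k/128$.
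\end{lemma}

\begin{proof}
\emph{The family.} A \emph{switch of type} $a\in\{1,\dots,k\}$ is a pair of strings of base-$b$ digits, of lengths $a-1$ and $k-a$. There are $kn/b$ switches. Assign a bit to each. Given the digits $\xi_1\dots\xi_k$ of $i$, most significant first, we define the digits $\eta_1\dots\eta_k$ of $\pi(i)$ as follows. For $a=k,k-1,\dots,1$, let $z$ be the bit of the switch $(\xi_1\dots\xi_{a-1};\eta_1\dots\eta_{k-a})$, and put
\[
\eta_{k-a+1}=(\xi_a+zb/2)\bmod b.
\]
This step maps $(\xi_1\dots\xi_a;\eta_1\dots\eta_{k-a})$ bijectively to $(\xi_1\dots\xi_{a-1};\eta_1\dots\eta_{k-a+1})$. Hence $\pi$ is a permutation. By the Gilbert--Varshamov bound, there are $2^{\Omega(nk)}$ assignments, any two of which differ on at least a quarter of the switches. Let $\pi$ and $\pi'$ come from two of them.

Represent $\pi$ by the points $(i/n,\pi(i)/n)\in[0,1)^2$. A switch prescribes the leading digits of both coordinates, so it corresponds to a rectangle of area $b/n$. Divide this rectangle into a $b\times b$ grid. By the bijections above, it contains exactly $b$ points, one in each grid cell $(\xi,(\xi+zb/2)\bmod b)$.

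\emph{Detecting one switch.} Put $F(s,y)=D_\pi(ns,ny)-D_{\pi'}(ns,ny)$ on $[0,1)^2$. For an interval $I$, let $h_I$ be $-1$ on its left half, $+1$ on its right half and $0$ elsewhere. Let $\tau_I(p)\in[0,1/2]$ be the distance from $p$ to $\mathbb R\setminus I$, divided by $|I|$. Then $\int_p^1h_I=|I|\tau_I(p)$. For $h_{I\times J}(s,y)=h_I(s)h_J(y)$, it follows that
\begin{equation}\label{eq:haar}
\int Fh_{I\times J}=|I||J|\bigl(\psi(\pi)-\psi(\pi')\bigr),\quad\text{where}\quad
\psi(\pi)=\sum_i\tau_I(i/n)\,\tau_J(\pi(i)/n).
\end{equation}
Let $I\times J$ be the rectangle of a switch. Moving its points to the centres of their grid cells changes each of the $b$ terms of $\psi$ by at most $1/(2b)$, and so it changes $\psi$ by at most $1/2$. Let $v_\xi$ be the value of $\tau_I$ at the centre of column $\xi$. We have $v_{(\xi+b/2)\bmod b}=1/2-v_\xi$, so these values have mean $1/4$. Half of them are at distance at least $1/8$ from the mean. The centred sums for $z=0$ and $z=1$ thus differ by
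\[
\sum_\xi v_\xi^2-\sum_\xi v_\xi\bigl(\tfrac12-v_\xi\bigr)=2\sum_\xi\bigl(v_\xi-\tfrac14\bigr)^2\ge\frac b{64}=2.
\]
Consequently, $|\int Fh_{I\times J}|\ge b/n$ whenever the two assignments differ on this switch.

\emph{Combining the switches.} The rectangles of type $a$ tile the square. Let $f_a$ be the sum of their functions $\pm h_{I\times J}$, with the signs chosen to make each integral against $F$ nonnegative. Then $|f_a|=1$ and $\sum_a\int Ff_a\ge k/4$.

Consider a product $f_{a_1}\cdots f_{a_m}$ with $a_1<\dots<a_m$, and put $d=a_m-a_1$. Tile the square by rectangles $I\times J$ with $|I|=b^{1-a_m}$ and $|J|=b^{a_1-k}$. On each of them, only $f_{a_m}$ depends on the first coordinate and only $f_{a_1}$ on the second, so the product equals $\pm h_{I\times J}$. In particular, it has mean zero. Each of the $2n$ points lies in one such rectangle, whose area is $b^{1-d}/n$. By~\eqref{eq:haar}, we get $|\int Ff_{a_1}\cdots f_{a_m}|\le b^{1-d}/2$.

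Let $\gamma=1/8$ and $\Psi=\prod_a(1+\gamma f_a)$. Then $\Psi\ge0$ and $\int\Psi=1$, so $\int|\Psi-1|\le2$. Expanding $\Psi$ and grouping the terms with $m\ge2$ by $a_1$ and $d$ gives
\[
2\max|F|\ge\int F(\Psi-1)\ge\frac{\gamma k}4-k\sum_{d\ge1}\gamma^2(1+\gamma)^{d-1}\frac{b^{1-d}}2\ge\frac{\gamma k}4-\gamma^2k=\frac k{64}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For the first term, we use the augmented indexing argument~\cite{MNSW}. Let $n=\lfloor1/(8\eps)\rfloor$ and $p=\lfloor\log(U/n)\rfloor$. Then $L=\Omega(\log N)$ and $p=\Omega(\log U)$. Segment $j$ uses the values $i2^p+V_{j,i}$ for $0\le i<n$, where the $V_{j,i}$ are independent uniform $p$-bit numbers. Order these $Lnp$ bits by increasing $j$, then by $i$, and then from the most significant one.

Suppose that we know all bits that precede a given bit of $V_{j,i}$. Let $v$ be the $p$-bit number formed by the known prefix of $V_{j,i}$, then a zero, and then ones. We query $y=i2^p+v$ in the window formed by segments $j,\dots,0$. The contribution of the newer segments is known. Segment $j$ contributes $2^j(i+1)$ if the bit is zero, and $2^ji$ otherwise. The permitted error is less than $\eps n2^{j+1}\le2^j/4$, so we learn the bit with probability at least $2/3$. By Fano's inequality and the chain rule, conditioned on the random string, the data structure carries $\Omega(Lnp)$ bits of information.

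For the second term, we may assume that $\eps\le2^{-16}$, since otherwise the first term dominates. Let $k\ge1$ be the largest integer such that $n=128^k$ satisfies $k/n\ge512\eps$. Then $k=\Theta(\log\eps^{-1})$ and $n=\Theta(\eps^{-1}\log\eps^{-1})$. From $k\le n^{1/7}$ we get $n\le\eps^{-7/6}$, so $n\le U$ and $L=\Omega(\log N)$.

For each $j$, choose a permutation $\pi_j$ from Lemma~\ref{lem:perm}, and let segment $j$ use the values $\pi_j(0),\dots,\pi_j(n-1)$ from newest to oldest. This gives $2^{\Omega(Lnk)}$ streams. Take two of them, and let $j$ be the newest segment in which they differ. For some query whose window starts in segment $j$, their ranks differ by at least
\[
2^jk/128\ge2\eps n2^{j+1}>2\eps w.
\]
So no memory state is correct for both. Some fixed random string works for at least two thirds of the streams, and hence $\Omega(Lnk)$ bits are needed.
\end{proof}

\section{Space bounds in special cases}\label{sec:special}

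\subsection{Windows of fixed length}\label{sec:fixed}

Let the window have a fixed length $N\ge\eps^{-2}$. Theorem~\ref{thm:main} with $W=N$ gives $\O(\eps^{-1}\log\eps N)$ words and $\O(\eps^{-1}\log^2\eps^{-1})$ bits, which is $\O(\eps^{-1}\log N)$ words in total. After the first $N$ arrivals, the window is the whole stream. The bound is therefore optimal in the comparison model, by the following result.

\begin{fact}[Cormode and Vesel\'y~\cite{CV}]
For $0<\eps<1/32$, every deterministic comparison-based sketch that answers quantile queries with error $\eps N$ stores $\Omega(\eps^{-1}\log\eps N)$ items on some stream of length $N$.
\end{fact}

For integer items, we can do better by building the split tables from another sketch.

\begin{fact}[Gupta, Singhal and Wu~\cite{GSW}]\label{fact:gsw}
There is a deterministic streaming sketch for $n$ items from $\{0,\dots,U-1\}$ that answers all rank queries with error $\alpha n$ and takes $\O(\alpha^{-1})$ words of $\O(\log U+\log n)$ bits.
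\end{fact}

\begin{thm}\label{thm:fixed}
Over the universe $\{0,\dots,U-1\}$, rank queries in a window of fixed length $N$ can be answered deterministically in $\O(\eps^{-1})$ words and $\O(\eps^{-1}\log^2\eps^{-1})$ further bits. For $\eps\le1/16$ and $N,U\ge\eps^{-2}$, every deterministic streaming algorithm needs $\Omega(\eps^{-1}(\log U+\log^2\eps^{-1}))$ bits.
\end{thm}

\begin{proof}
If $N<K$, we store the window. Otherwise let $W=N$ and $\beta=\overline W$. We use only the blocks of length $\beta/2^d$ with $0\le d\le\log K$. They are sealed on the same schedule as before, and all roots keep split tables at scale $\beta$.

In place of brackets, markers and witnesses, we run the sketch of Fact~\ref{fact:gsw} with $\alpha=2^{d/2}/K$ on each block of depth $d$ as it arrives. We keep this sketch while the block is waiting to be sealed or is a root. There are $\O(1)$ such blocks of each depth, so the sketches take $\sum_d\O(K2^{-d/2})=\O(K)$ words. We round each estimate for a block $B$ to the nearest element of $\{0,\dots,|B|\}$ and use it as $u_B$. Its error is at most $2^{1-d/2}\beta/K$.

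Observation~\ref{obs:sigma} remains true when $y$ ranges over $-\infty$ and the original values. Indeed, take the value of the item chosen in its proof, and note that equal items of $P'$ precede that item. Hence~\eqref{eq:theta} still holds, and so do Observation~\ref{obs:table} and the count of bits in Lemma~\ref{lem:space}.

A query ignores the at most $3\beta/K$ newest items that lie in no root, and it applies Algorithm~\ref{alg:cut} to the cut root. The estimates $u_B$ of all roots have total error at most $5\sum_d2^{1-d/2}\beta/K\le35\beta/K$. As in Lemma~\ref{lem:rank}, the descent adds at most $31\beta/K$. The sum is less than $\eps N$.

For the lower bound, we use the two constructions of Theorem~\ref{thm:lower} with a single segment $j$, chosen so that $N/2<n2^j\le N$. By appending zeros, we can make the window consist of any suffix of this segment together with known items. The permitted error is $\eps N<\eps n2^{j+1}$, so both arguments apply with one segment in place of $L$.
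\end{proof}

\subsection{Time-based windows and time decay}

Take $W=1$, and suppose that the items carry nondecreasing timestamps. A query now gives a starting time, and the length $w\le N$ of its window is unknown. In the spirit of~\cite{DGIM}, we remember the timestamp of a live item $x_i$ while it is among the last $2K\cdot2^{\nu}$ items, where $2^\nu$ is the greatest power of two dividing $i$. This takes $\O(K\log(2+N/K))$ words.

Let $X_{w'}$ start at the oldest item of the window with a remembered timestamp. If $w<K$, then $w'=w$. Otherwise choose $j$ with $2^j\le w/K<2^{j+1}$. One of the $2^j$ oldest positions of the window is divisible by $2^j$, and it is remembered. Thus $w-w/K\le w'\le w$, and querying $X_{w'}$ changes each rank by at most $w/K$.

The same sketch handles any decay function chosen at query time, by the reduction of Cohen and Strauss~\cite{CS}. Give the $a$-th most recent item the weight $\omega_a$, where $\omega_1\ge\dots\ge\omega_N\ge\omega_{N+1}=0$. The weighted rank of $y$ is $\sum_w(\omega_w-\omega_{w+1})\R(y,X_w)$. Substituting our estimates gives an error of at most $\sum_w(\omega_w-\omega_{w+1})\eps w=\eps\sum_a\omega_a$.

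\section{Conclusions}\label{sec:concl}

For $N\ge\eps^{-2}$ and polynomial universes, we have determined the deterministic space complexity of sliding-window quantiles, both for one fixed window and for all windows at once. The comparison-based algorithm rests on a single rule: a block is compacted only where the compaction can leave an accurate marker on a later block.

Two questions remain. First, our markers need the items of the target to pass by while the block is open. The sketch is therefore not fully mergeable, and we do not know whether the same space suffices when items arrive out of order. Second, our lower bound with the factor $\log^2\eps^{-1}$ requires all answers to be correct simultaneously. For randomized sketches that answer a single query, Theorem~\ref{thm:lower} matches our upper bound only when $\log^2\eps^{-1}=\O(\log N)$, and the complexity for smaller $\eps$ is open.

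\end{document}
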